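\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pR}{{\mathbb R_+^{n+1}}}
\newcommand{\nablas}{{\nabla_s^*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gradient bound and Liouville-type theorems]{Short Proofs of the Gradient Bound and Liouville-Type Theorems for Adapted Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of S.~Lee's theorems on adapted compactifications. On a conformally compact Einstein manifold whose boundary metric has positive scalar curvature, the gradient bound for the adapted defining function is obtained from the second variation of arc length, for all values of the parameter at once. On the hyperbolic space, the Liouville-type theorems are obtained from one explicit barrier.
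\end{abstract}

\section{Introduction}

\subsection{Background and setup}
Let $X^{n+1}$ be a compact connected manifold with boundary $M$ and interior $\mathring X$. A complete metric $g_+$ on $\mathring X$ is conformally compact Einstein (CCE) if $Ric_{g_+}=-ng_+$ and $\rho^2g_+$ extends to a metric on $X$ for a boundary defining function $\rho$. The restrictions of these metrics to $M$ form the conformal infinity $[h]$. A choice of $h$ determines, near $M$, the geodesic defining function $y$, for which $y^2g_+$ induces $h$ on $M$ and $|dy|_{y^2g_+}=1$.

Fix $\gamma>0$, and put $s\coloneqq\frac n2+\gamma$ and $a\coloneqq1-2\gamma$. The adapted metric of Case and Chang \cite{CC} is $g_s^*\coloneqq\rho_s^2g_+$, where $\rho_s$ is smooth and positive on $\mathring X$, the ratio $\rho_s/y$ tends uniformly to $1$ at $M$, and
\begin{equation}\label{eq:adapted}
\Delta_+\log\rho_s+(n-s)\,|\nabla\log\rho_s|_+^2+s=0 .
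\end{equation}
For $s\ne n$, this says that $v_s\coloneqq\rho_s^{n-s}$ solves $-\Delta_+v_s-s(n-s)v_s=0$. For $s=n$, it defines the Fefferman--Graham compactification. We write $\nablas$ and $R_s^*$ for the gradient and the scalar curvature of $g_s^*$.

Blow-up arguments for CCE manifolds, as in \cite{CG}, lead to the same equation on
\[
\pR=\{z=(x,y): x\in\R^n,\ y>0\},\qquad g_+=y^{-2}|dz|^2 .
\]
There the boundary condition is imposed on $w_s\coloneqq1-v_s/y^{n-s}$ (on $w_n\coloneqq1-\rho_n/y$ if $s=n$), through the weighted spaces $\tilde H^{1,b}(\pR)$ recalled in Section 2. S.~Lee \cite{SL} proved a gradient bound in the compact setting, and showed that on $\pR$ this bound forces the adapted metric to be Euclidean. Our purpose is to give simpler proofs of these results.

\subsection{Main results}
The four theorems below are numbered as in \cite{SL}. The first is stated there for $0<\gamma<1$.

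\begin{theorem}\label{thm:A}
Let $(X^{n+1},M,g_+)$ be a CCE manifold with conformal infinity $(M,[h])$, and suppose that $h$ has scalar curvature $R_h>0$. For every $\gamma>0$ we have $|\nablas\rho_s|<1$ on $\mathring X$. In particular, $\mathrm{sgn}(R_s^*)=\mathrm{sgn}(\gamma-\frac12)$ on $\mathring X$.
\end{theorem}

The proof in \cite{SL} is a continuity argument in $s$, started at $\gamma=\frac12$ by a lemma of Wang and Zhou \cite{WZ}. It needs a Bochner identity, the strong maximum principle, the boundary expansion of $v_s$, and the theorem of Guillarmou and Qing \cite{GQ} that the fractional curvature $Q_{2\gamma}$ is positive. Zhou \cite[Lemma 3.2]{Z} reaches the same inequality along similar lines, also from \cite{GQ}. The range $1\le\gamma\le\frac n2+1$ is due to Case and Chang \cite[Proposition 6.4]{CC}.

We use none of these ingredients. We fix $s$, never differentiate \eqref{eq:adapted}, and need no boundary information on $\rho_s$ beyond $\rho_s/y\to1$. The proof shows that an explicit function of $\rho_s$ is $1$-Lipschitz, by examining a pair of points at which this fails the most.

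The two-point method is not new. We take it from Andrews and Clutterbuck \cite{AC} and Andrews and Xiong \cite{AX}, and the closest earlier argument is \cite[Section 4]{AX}. The mean convexity of the level sets of $y$ was exploited by Witten and Yau \cite{WY}, by Cai and Galloway \cite{CaG}, and in X.~Wang's proof \cite{W} of J.~Lee's spectral theorem \cite{L}. What we add is the substitution \eqref{eq:u}, and a modification of the two-point function on those level sets which removes the need for any boundary gradient estimate.

We turn to the upper half-space.

\begin{theorem}\label{thm:B}
Let $\gamma>0$, and let $\rho_s$ be a positive solution of \eqref{eq:adapted} on $\pR$ such that

(1) $w_s\in\tilde H^{1,a}(\pR)$;

(2) $|\nablas\rho_s|\le1$.

\noindent Then $\rho_s\equiv y$, that is, $g_s^*\equiv|dz|^2$.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $\gamma>\frac12$, and let $\rho_s$ be a positive solution of \eqref{eq:adapted} on $\pR$ such that

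(1) $w_s\in\tilde H^{1,0}(\pR)$;

(2) $R_s^*\ge0$.

\noindent Then $\rho_s\equiv y$.
\end{theorem}

In \cite{SL}, these are stated for $\gamma\in(0,1)$ and $\gamma\in[\frac12,\frac n2)$ respectively, and $\gamma\in[\frac n2,\frac n2+1]$ is treated in two corollaries. We omit the endpoint $\gamma=\frac12$ from Theorem \ref{thm:C} because the statement is false there (Remark \ref{rem:endpoint}). The correct result at that endpoint is contained in Theorem \ref{thm:B}.

The last theorem involves no equation. In \cite{SL}, it is assumed in addition that $\rho$ is $C^2$ up to the boundary and that (1) holds for every $x$.

\begin{theorem}\label{thm:D}
Let $\rho\in C^2(\pR)$ be positive, and suppose that $g^*\coloneqq\rho^2g_+$ has the following properties:

(1) $\lim_{y\to0}\rho(x,y)/y=1$ for almost every $x$;

(2) its scalar curvature $R^*$ is non-negative;

(3) $|\nabla^*\rho|\le1$.

\noindent Then $\rho\equiv y$.
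\end{theorem}

Lee derives Theorem \ref{thm:B} from a Liouville theorem of Sire, Terracini, and Vita \cite{STV}, and Theorems \ref{thm:C} and \ref{thm:D} from a monotonicity formula based on a sharp trace inequality. For linear equations with continuous boundary values, there is also the moving-sphere argument of Wang and Zhu \cite{WZhu}. We keep Lee's observation that the gradient bound makes $\rho/y$ monotone in $y$. The rest is replaced by one comparison of classical Phragm\'en--Lindel\"of type (cf.\ \cite{PW}), which serves for all three theorems and all $n\ge1$.

\subsection{Organization of the paper}
Section 2 collects the conformal change formulas and the boundary behavior of functions in $\tilde H^{1,b}(\pR)$. Section 3 contains the barrier argument. Theorem \ref{thm:A} is proved in Section 4, which is independent of Section 3. Theorems \ref{thm:B}--\ref{thm:D} are proved in Section 5.

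\section{Preliminaries}

\subsection{Curvature of adapted metrics}
For $g^*=\rho^2g_+$ and $\varphi=\log\rho$, the usual conformal change formulas read
\begin{equation}\label{eq:conf}
|\nabla^*\rho|=|\nabla\varphi|_+,\qquad
\rho^2R^*=-n(n+1)-2n\Delta_+\varphi-n(n-1)|\nabla\varphi|_+^2 .
\end{equation}
Inserting \eqref{eq:adapted}, we obtain
\begin{equation}\label{eq:scalar}
\rho_s^2R_s^*=n(2\gamma-1)\big(1-|\nablas\rho_s|^2\big).
\end{equation}

\subsection{Weighted Sobolev spaces}
For $r>0$, let $B_r^+\coloneqq\{z\in\pR:|z|<r\}$. Following \cite{SL}, we write $w\in\tilde H^{1,b}(\pR)$ if, for every $r$, the norm
$\big(\int_{B_r^+}(|\nabla w|^2+w^2)\,y^b\,dz\big)^{1/2}$
is finite and $w$ is a limit in this norm of functions $\phi_k\in C_c^1(\overline{B_r^+}\setminus\{y=0\})$.

\begin{lemma}\label{lem:trace}
If $b<1$ and $w\in C^1(\pR)\cap\tilde H^{1,b}(\pR)$, then $\lim_{y\to0}w(x,y)=0$ for almost every $x$.
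\end{lemma}

\begin{proof}
Fix $r$, and take $\phi_k$ as above on $B_{r+1}^+$. For $|x|<r$ and $0<y<1$, the Cauchy--Schwarz inequality gives
\[
\phi_k(x,y)^2\le\frac{y^{1-b}}{1-b}\int_0^1|\partial_t\phi_k(x,t)|^2\,t^b\,dt .
\]
By Fubini's theorem, along a subsequence we have $\phi_k(x,\cdot)\to w(x,\cdot)$ in $H^1((0,1),t^bdt)$, and hence pointwise, for almost every such $x$. For these $x$ the inequality holds for $w$, with a finite integral on the right.
\end{proof}

\section{A Liouville-type theorem for subsolutions}

In this section all derivatives are Euclidean, and $L_b\coloneqq\Delta+\frac by\,\partial_y$.

\begin{proposition}\label{prop:barrier}
Let $b<1$, and let $f\in C^2(\pR)$ satisfy
\[
L_bf\ge0,\qquad \partial_yf\ge0,\qquad |\nabla f|\le 2/y .
\]
If $\lim_{y\to0}f(x,y)=0$ for almost every $x$, then $f\equiv0$.
\end{proposition}

\begin{proof}
Monotonicity and continuity give $f\ge0$. Let $F(x,y)$ be the average of $f(\cdot,y)$ over the unit ball of $\R^n$ centered at $x$. Then $F$ satisfies the same three inequalities. By dominated convergence, with majorant $f(\cdot,1)$, it extends continuously by $0$ to $\{y=0\}$.

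Let $r\ge1$. On the cylinder $C_r\coloneqq\{|x|\le r,\ 0\le y\le r\}$ we have
\[
F(x,y)\le F(x,r)\le F(0,r)+2\le m_r\coloneqq F(0,1)+2\log r+2 .
\]
Fix $0<\theta<\min(2,1-b)$, and set
\[
B\coloneqq\frac{|x|^2}{r^2}+K\Big(\frac yr\Big)^\theta,\qquad K\coloneqq1+\frac{2n}{\theta(1-b-\theta)} .
\]
In the interior of $C_r$,
\[
r^2L_bB=2n-K\theta(1-b-\theta)(y/r)^{\theta-2}<0 ,
\]
so $F-m_rB$ has no interior maximum. It is non-positive on $\partial C_r$, because $F=0$ on the bottom and $B\ge1$ on the top and the side. Hence $F(0,y)\le Km_r(y/r)^\theta$ for $y\le r$.

Letting $r\to\infty$ gives $F(0,y)=0$, and so $f(0,y)=0$, for every $y$. The hypotheses are invariant under translations in $x$, so $f\equiv0$.
\end{proof}

\section{Conformal infinity with positive scalar curvature}

In this section, derivatives and the distance $d$ refer to $g_+$ unless they carry a bar. Since $R_h>0$, we have $n\ge2$ and $s>1$. The mean curvature of a hypersurface with unit normal $\nu$ is $H\coloneqq-\mathrm{div}\,\nu$. Thus, at a point where $|\nabla u|=1$, the level set of a function $u$ has mean curvature
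\begin{equation}\label{eq:level}
H=-\Delta_+u+\nabla^2u(\nu,\nu),\qquad \nu=\nabla u .
\end{equation}

\subsection{Two standard facts}
We include both proofs for completeness. The first computation is that of \cite[Lemma 5.2]{L}.

\begin{lemma}\label{lem:H}
If $R_h>0$ and $\epsilon$ is small, then $\{y=\epsilon\}$ has mean curvature $H>n$ with respect to the unit normal $\nabla\log y$.
\end{lemma}

\begin{proof}
For $\bar g=y^2g_+$ we have $|\bar\nabla y|=1$, and the Einstein equation becomes
\[
y\,\overline{Ric}=-(n-1)\bar\nabla^2y-(\bar\Delta y)\,\bar g .
\]
It follows that $\bar\Delta y=-\frac{y}{2n}\bar R$, that $\overline{Ric}(\bar\nabla y,\bar\nabla y)=\frac1{2n}\bar R$, and that $M$ is totally geodesic. By the Gauss equation, $R_h=\frac{n-1}{n}\bar R$ on $M$, so $\bar R>0$ near $M$. Finally, $H=-\Delta_+\log y=n-y\bar\Delta y=n+\frac{y^2}{2n}\bar R$.
\end{proof}

The second is the comparison of two hypersurfaces used by Frankel \cite{F} and Kasue \cite{K}.

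\begin{lemma}\label{lem:second}
Let $S_0,S_1\subset\mathring X$ be smooth hypersurfaces, not necessarily closed. Let $\sigma:[0,\ell]\to\mathring X$, with $\ell>0$, be a unit-speed shortest curve from $S_0$ to $S_1$. Then $\sigma$ meets both orthogonally, and their mean curvatures at its endpoints, with respect to $\sigma'$, satisfy
\[
n-H_1\le e^{2\ell}(n-H_0).
\]
\end{lemma}

\begin{proof}
Orthogonality follows from the first variation formula. Let $e_1,\dots,e_n$ be parallel orthonormal fields normal to $\sigma$. Vary $\sigma$ in the directions $e^{-t}e_i$, keeping its endpoints on $S_0$ and $S_1$. The sum of the second variations of length is non-negative:
\[
0\le\int_0^\ell\big(n-Ric(\sigma',\sigma')\big)e^{-2t}\,dt+e^{-2\ell}H_1-H_0 .
\]
The integral equals $n(1-e^{-2\ell})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\textit{Step 1: a substitution.}
Since $\rho_s$ is bounded, we can choose a constant $c$ such that $\varphi\coloneqq\log\rho_s-c\le-1$. The map $t\mapsto t-e^{2st}/(2s)$ is an increasing diffeomorphism from $(-\infty,0)$ onto $(-\infty,-\frac1{2s})$. We may therefore define a smooth function $u<0$ by
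\begin{equation}\label{eq:u}
\varphi=u-\frac{\lambda}{2s},\qquad \lambda\coloneqq e^{2su}\in(0,1).
\end{equation}
Then $\nabla\varphi=(1-\lambda)\nabla u$. By \eqref{eq:conf} and \eqref{eq:scalar}, it suffices to prove that $u$ is $1$-Lipschitz, for then $|\nablas\rho_s|\le1-\lambda<1$.

In terms of $u$, equation \eqref{eq:adapted} is
\[
(1-\lambda)\Delta_+u=\big(2s\lambda-(n-s)(1-\lambda)^2\big)|\nabla u|^2-s .
\]
At a critical point we get $\Delta_+u<0$, so $u$ has no local minimum. At a point where $|\nabla u|=1$ we get
\begin{equation}\label{eq:E}
-\Delta_+u=n-E(u),\qquad E(t)\coloneqq ne^{2st}+\frac{se^{4st}}{1-e^{2st}} .
\end{equation}
Since $s>1$, the function $e^{-2t}E(t)$ is positive and increasing on $(-\infty,0)$.

\smallskip
\textit{Step 2: an extremal pair.}
For small $\epsilon$, let $\Omega\coloneqq X\setminus\{y<\epsilon\}$ and $\Sigma\coloneqq\partial\Omega=\{y=\epsilon\}$. Put $\alpha\coloneqq\min_\Sigma u$ and $\beta\coloneqq\max_\Sigma u$. We claim that
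\begin{equation}\label{eq:claim}
u(q)-u(p)\le d(p,q)+\beta-\alpha\qquad\text{for all }p,q\in\Omega .
\end{equation}
As $u-\log y$ tends uniformly to $-c$ at $M$, we have $\beta-\alpha\to0$ when $\epsilon\to0$. Thus \eqref{eq:claim} implies the theorem.

Define $u_*\coloneqq u$ on $\Omega\setminus\Sigma$ and $u_*\coloneqq\alpha$ on $\Sigma$. Since $u$ has no local minimum, $\alpha\le u_*\le u$ on $\Omega$, and $u_*$ is lower semicontinuous. Hence
\[
Z(p,q)\coloneqq u(q)-u_*(p)-d(p,q)
\]
attains its maximum on $\Omega\times\Omega$, at a pair that we again call $(p,q)$.

Suppose that \eqref{eq:claim} fails, so that $Z(p,q)>\beta-\alpha\ge0$. Then $u(q)>\beta$, so $q\notin\Sigma$, and $p\ne q$ because $Z(q,q)=0$. Let $\sigma:\R\to\mathring X$ be a unit-speed geodesic with $\sigma(0)=p$ and $\sigma(\ell)=q$, where $\ell=d(p,q)$. A point $\sigma(t)\in\Sigma$ with $0<t\le\ell$ would give $Z(\sigma(t),q)>Z(p,q)$. Therefore $\sigma((0,\ell])\subset\Omega\setminus\Sigma$.

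\smallskip
\textit{Step 3: mean curvatures at the endpoints.}
Put $\psi(t)\coloneqq u(\sigma(t))-t$. Since $Z(p,\sigma(t))\le Z(p,q)$ and $d(p,\sigma(t))\le t$ for $t$ near $\ell$, the function $\psi$ has a local maximum at $\ell$. If $p\notin\Sigma$, moving $p$ instead shows that $\psi$ has a local minimum at $0$. In particular, $\langle\nabla u,\sigma'\rangle=1$ at $q$, and also at $p$ if $p\notin\Sigma$.

Let $S_1$ be a small piece of the level set of $u$ through $q$. Let $S_0$ be a small piece of the level set of $u$ through $p$ if $p\notin\Sigma$, and let $S_0\coloneqq\Sigma$ otherwise. These are smooth hypersurfaces, $u$ is constant on $S_1$, and $u_*$ is constant on $S_0$. By the maximality of $Z$, the segment $\sigma|_{[0,\ell]}$ is a shortest curve from $S_0$ to $S_1$, and so it is orthogonal to both.

It follows that $\nabla u(q)=\sigma'(\ell)$, which is a unit vector. By \eqref{eq:level} and \eqref{eq:E},
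\[
n-H_1=E(u(q))-\psi''(\ell)\ge E(u(q)).
\]
If $p\notin\Sigma$, we get in the same way $n-H_0=E(u(p))-\psi''(0)\le E(u(p))$. If $p\in\Sigma$, then $\sigma'(0)$ is the inward normal $\nabla\log y$, and Lemma \ref{lem:H} gives $n-H_0<0$. In both cases, $n-H_0\le E(u_*(p))$.

Lemma \ref{lem:second} now yields
\[
E(u(q))\le e^{2\ell}E(u_*(p)).
\]
On the other hand, $Z(p,q)>0$ means that $u(q)-u_*(p)>\ell$. The monotonicity of $e^{-2t}E(t)$ then gives
\[
E(u(q))\ge e^{2(u(q)-u_*(p))}E(u_*(p))>e^{2\ell}E(u_*(p)).
\]
This contradiction proves \eqref{eq:claim}, and with it the theorem. \qed

\begin{remark}
With $\varphi$ in place of $u$, we would have $E\equiv0$, and Lemma \ref{lem:second} would give no contradiction at an interior pair. This is the equality case of two concentric horospheres. The substitution \eqref{eq:u} excludes it and makes the gradient bound strict at the same time.
\end{remark}

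\section{Liouville-type theorems on the hyperbolic space}

Derivatives without a subscript or a star are again Euclidean. For a positive function $\rho$ on $\pR$, put $f\coloneqq\log(y/\rho)$, so that $g^*=e^{-2f}|dz|^2$. Then
\[
|\nabla^*\rho|^2=y^2|\nabla_xf|^2+(1-y\,\partial_yf)^2,\qquad
e^{-2f}R^*=2n\Delta f-n(n-1)|\nabla f|^2 .
\]
Consequently,
\begin{align}
|\nabla^*\rho|\le1&\quad\Longrightarrow\quad \partial_yf\ge0\ \text{ and }\ |\nabla f|\le2/y,\label{eq:grad}\\
R^*\ge0&\quad\Longrightarrow\quad L_0f\ge0.\label{eq:sub}
\end{align}

\subsection{Compactified metrics}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By (1), $f(x,y)\to0$ as $y\to0$ for almost every $x$. In view of \eqref{eq:grad} and \eqref{eq:sub}, Proposition \ref{prop:barrier} applies with $b=0$ and gives $f\equiv0$.
\end{proof}

\subsection{Adapted metrics}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
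In both theorems, Lemma \ref{lem:trace} shows that $w_s\to0$, and hence $\rho_s/y\to1$, as $y\to0$ for almost every $x$.

If $\gamma>\frac12$, then $R_s^*\ge0$ and $|\nablas\rho_s|\le1$ are equivalent by \eqref{eq:scalar}, and Theorem \ref{thm:D} applies.

It remains to prove Theorem \ref{thm:B} for $\gamma\le\frac12$, where $s\le n$. Since $\Delta_+=y^2\Delta-(n-1)y\,\partial_y$, substituting $\log\rho_s=\log y-f$ in \eqref{eq:adapted} gives
\[
L_af=(n-s)|\nabla f|^2\ge0 .
\]
By \eqref{eq:grad} and Proposition \ref{prop:barrier} with $b=a<1$, we conclude that $f\equiv0$.
\end{proof}

\begin{remark}\label{rem:endpoint}
Let $\gamma=\frac12$ and $n\ge2$. The positive solution $v_s=y^{n-s}+y^s$ has $R_s^*\equiv0$ by \eqref{eq:scalar}. Also, $w_s=-y$ lies in $\tilde H^{1,0}(\pR)$, as one sees by cutting it off near $y=0$. Since $\rho_s\not\equiv y$, the endpoint $\gamma=\frac12$ of \cite[Theorem 1.3]{SL} fails as stated. The proof given there uses the gradient bound, which $R_s^*\ge0$ does not imply for this value of $\gamma$. With the gradient bound as the hypothesis, the statement is the case $a=0$ of Theorem \ref{thm:B}.
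\end{remark}

\end{document}
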